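# A one-page proof of the Cafure–Matera–Privitelli theorem on deep holes of Reed–Solomon codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cafure, Matera and Privitelli proved that no polynomial of degree $k+d$ generates a deep hole of the standard Reed–Solomon code of dimension $k$ over $\mathbb F_q$, under hypotheses that include $1\le d<k$ and $q>(k+1)^2$. Their proof uses cohomological estimates for points on singular hypersurfaces. We prove the same conclusion assuming only $1\le d<k$ and $k(d+1)<q-1$. The proof is self-contained and works in every characteristic. It uses division with remainder, the bound on the number of roots of a polynomial, and one product over $\mathbb F_q^*$. One further paragraph extends it to arbitrary evaluation sets and replaces $d<k$ by $k\ge3$.

## 1. Introduction

Let $D\subseteq\mathbb F_q$ have $n$ elements, and let $1\le k<n$. A polynomial $f\in\mathbb F_q[X]$ *generates* the word $(f(x))_{x\in D}$. The Reed–Solomon code $C(D,k)$ consists of the words generated by polynomials of degree less than $k$. Following [CMP], we call the code *standard* if $D=\mathbb F_q^*$. We call it *full-length* if $D=\mathbb F_q$.

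By interpolation, every word is within Hamming distance $n-k$ of the code, and the word generated by $X^k$ is at distance exactly $n-k$. Words at this maximal distance are called *deep holes*. Thus $f$ does not generate a deep hole if and only if it agrees with a polynomial of degree less than $k$ at $k+1$ distinct points of $D$.

The main theorem of [CMP] is stated there in three forms.

**Theorem** (Cafure–Matera–Privitelli [CMP, Theorems 1.5, 5.5, 5.6]). *Let $k,d$ be positive integers with $k+d<q-1$, and let $0<\epsilon<1$. No polynomial of degree $k+d$ generates a deep hole of $C(\mathbb F_q^*,k)$ if one of the following holds:*

1. *$q>\max\{(k+1)^2,d^{2+\epsilon}\}$ and $k>(2/\epsilon+1)d$;*
2. *$k>d\ge3$, $q>\max\{(k+1)^2,14d^{2+\epsilon}\}$ and $k\ge(2/\epsilon+1)d$;*
3. *$k>d\ge3$, $\operatorname{char}\mathbb F_q>d+1$, $q>\max\{(k+1)^2,20d^{2+\epsilon}\}$ and $k\ge(2/\epsilon+1)(d-1)$.*

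### Results

**Theorem 1.** *If $1\le d<k$ and $k(d+1)<q-1$, then no polynomial of degree $k+d$ generates a deep hole of $C(\mathbb F_q^*,k)$.*

This contains all three forms above. Each of them implies $d<k$ and $q>(k+1)^2$, and hence
$$k(d+1)\le k^2<q-1 .$$
In particular, the conditions involving $\epsilon$ and the characteristic are unnecessary.

The same argument gives the following extension.

**Theorem 2.** *Let $D\subseteq\mathbb F_q$ have $n$ elements. Suppose that $k\ge3$, $d\ge1$, $k+d<n$ and*
$$(q-n+k-1)(d+1)<q-1 .$$
*Then no polynomial of degree $k+d$ generates a deep hole of $C(D,k)$.*

### Previous work

*Point counting and character sums.* Cheng and Murray [CM] reduced the problem to finding a rational point with distinct coordinates on a hypersurface. They obtained the conclusion for $q>\max\{k^{7+\epsilon},d^{13/3+\epsilon}\}$. Li and Wan [LW] used Weil's character sum estimate to obtain it for $q>\max\{(k+1)^2,d^{2+\epsilon}\}$ and $k>(2/\epsilon+1)d+8/\epsilon+2$.

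The proof in [CMP] bounds the singular loci of the Cheng–Murray hypersurface and of several hyperplane sections. It then applies the Ghorpade–Lachaud estimate together with bounds for $\ell$-adic Betti numbers. The geometric approach is pursued further in [GMPP]. For full-length codes, Zhu and Wan [ZW] and Gao and Li [GL] extended the character sum method to dimensions proportional to $q$.

*Finite geometry.* Using Segre's theorem on large arcs, Zhuang, Cheng and Li [ZCL] classified all deep holes of the standard code for odd $q$ and $3\le k<(\sqrt q+1)/4$. They also treated prime $q$ with $3\le k<q/45$. Kaipa [K] classified the deep holes for arbitrary $D$ when $k\ge\lfloor(q-1)/2\rfloor$.

*Full-length codes.* In 2026, Chen and Huang [CH] classified the deep holes of full-length codes with $3\le k\le q-2$ for $q>19683$, and Fang [Fg] completed this classification for all $q$. Fan [Fn] independently excluded degree $k+d$ when $k,d\ge3$ and $\sqrt q\ge12(d+1)\log(2d+2)$. These statements do not directly give the theorem of [CMP], because one of the $k+1$ points of agreement may be $0$.

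### What is new and what is borrowed

The earlier arguments known to me for general $d$ in the range of [CMP] rest on Weil-type estimates or on structure theorems for arcs. The proof below uses neither. It has two ingredients, and both are proved in full.

The first is Wan's bound on value sets [W], stated as Lemma 3. Its proof is a variant of Turnwald's [T], and I claim no novelty for it. Fan [Fn, §3.2] already applied this bound to full-length codes. He showed that the quotients of degree $d+1$ of a deep hole are permutation polynomials when $(k-1)(d+1)<q-1$. To reach a contradiction, he uses the Ball–Lavrauw theorem on planar arcs for odd $q$, and Segre's hyperoval extension theorem for even $q$. A variant in [Fn, §4] uses the theory of exceptional polynomials.

The new step is to replace all of this by Lemma 4, whose proof takes two lines. It shows that if $(X-a)h(X)$ and $(X-b)h(X)$ both permute $\mathbb F_q$, then $h(a)=h(b)$. The idea of multiplying together all nonzero field elements comes from Segre's lemma of tangents [S]. A related product appears in [CH, §3] for $k=2$ and even $q$. To my knowledge, the resulting proof is new, as are Theorems 1 and 2 in the generality stated.

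## 2. Proof of Theorem 1

**Lemma 3** (Wan). *Let $g\in\mathbb F_q[X]$ have degree $m\ge1$, and let $s$ be a positive integer with $sm<q-1$. If $g$ takes at least $q-s$ values on $\mathbb F_q$, then $g$ permutes $\mathbb F_q$.*

*Proof.* Write
$$F(T,Y)=\prod_{x\in\mathbb F_q}\bigl(Y-g(Tx)\bigr)=Y^q+\sum_{j=1}^{q}c_j(T)\,Y^{q-j},$$
so that $\deg c_j\le jm$. Multiplication by $t\in\mathbb F_q^*$ permutes $\mathbb F_q$, so $c_j(t)=c_j(1)$ for all $q-1$ such $t$. For $1\le j\le s$ we have $\deg c_j<q-1$, so $c_j$ is constant. This constant is $0$, because $F(0,Y)=(Y-g(0))^q=Y^q-g(0)$.

Since also $q-s>1$, the polynomial $F(1,Y)-(Y^q-Y)$ has degree less than $q-s$. It vanishes at every value of $g$, so it is zero. Thus every element of $\mathbb F_q$ is a root of $F(1,Y)$, that is, a value of $g$. ∎

**Lemma 4.** *Let $h\in\mathbb F_q[X]$ and $a\in\mathbb F_q$. If $(X-a)h(X)$ permutes $\mathbb F_q$, then*
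$$h(a)=\prod_{x\in\mathbb F_q}h(x).$$

*Proof.* As $x$ runs over $\mathbb F_q\setminus\{a\}$, both $x-a$ and $(x-a)h(x)$ run over $\mathbb F_q^*$. Comparing their products gives $\prod_{x\ne a}h(x)=1$. Now multiply by $h(a)$. ∎

For $S\subseteq\mathbb F_q$, put $P_S=\prod_{x\in S}(X-x)$.

*Proof of Theorem 1.* Let $f\in\mathbb F_q[X]$ have degree $k+d$.

**Step 1.** Choose any set $A\subseteq\mathbb F_q^*$ of $k$ elements, and divide $f$ by $P_A$:
$$f=P_A\,h+r,\qquad \deg h=d,\quad \deg r<k. \tag{1}$$
Since $1\le d<k$, the polynomial $h$ is not constant on $A$.

**Step 2.** There is therefore some $a\in A$ with $h(a)\ne\prod_{x\in\mathbb F_q}h(x)$. By Lemma 4, the polynomial $g=(X-a)h$, of degree $d+1$, does not permute $\mathbb F_q$.

**Step 3.** By Lemma 3 with $s=k$, the polynomial $g$ takes fewer than $q-k$ values. Put $B=A\setminus\{a\}$. The set $\mathbb F_q^*\setminus B$ has $q-k$ elements, so it contains distinct $x,y$ with $g(x)=g(y)$. Call this common value $c$. By (1),
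$$f-(r+cP_B)=P_B\cdot(g-c).$$
The right side vanishes at the $k+1$ distinct points of $B\cup\{x,y\}\subseteq\mathbb F_q^*$, and $r+cP_B$ has degree less than $k$. Hence $f$ does not generate a deep hole. ∎

This completes the proof of all three forms of the Cafure–Matera–Privitelli theorem.

## 3. Proof of Theorem 2

The hypothesis $d<k$ was used only in Step 1, to ensure that $h$ is not constant on $A$. For $k\ge3$ we can arrange this by choosing $A$ suitably.

Let $f$ have degree $k+d$. Choose $E\subseteq D$ with $|E|=k-1\ge2$, and choose distinct $b_1,b_2\in E$. Write
$$f=P_E\,u+r_0,\qquad \deg u=d+1\ge2,\quad \deg r_0<k-1 .$$
The line through $(b_1,u(b_1))$ and $(b_2,u(b_2))$ meets the graph of $u$ in at most $d+1$ points. Since $|D\setminus E|=n-k+1\ge d+2$, there is $z\in D\setminus E$ such that $(z,u(z))$ is not on this line. Then (1) holds with
$$A=E\cup\{z\}\subseteq D,\qquad h=\frac{u(X)-u(z)}{X-z},\qquad r=r_0+u(z)P_E .$$
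The value $h(b_i)$ is the slope of the line joining $(z,u(z))$ to $(b_i,u(b_i))$. The three points are not collinear, so $h(b_1)\ne h(b_2)$. Thus $h$ is not constant on $A$.

Step 2 now gives $a\in A$ such that $g=(X-a)h$ does not permute $\mathbb F_q$. Put $B=A\setminus\{a\}$. By Lemma 3 with $s=q-n+k-1$, the polynomial $g$ takes fewer than $n-k+1=|D\setminus B|$ values. So it takes the same value $c$ at two distinct points $x,y\in D\setminus B$. As in Step 3, $f$ agrees with $r+cP_B$ at the $k+1$ points of $B\cup\{x,y\}\subseteq D$. ∎

## 4. Remarks

**The proof is constructive.** For Theorem 1, one polynomial division and a table of the values of $h$ on $\mathbb F_q$ suffice to find $a$, $x$ and $y$. They give a codeword at distance at most $q-k-2$ from the received word.

**Some bound on $d$ is necessary.** Wu and Hong [WH] observed that $X^{q-2}$ generates a deep hole of $C(\mathbb F_q^*,k)$. Indeed, if $\deg v<k$, then $xv(x)=1$ has at most $k$ solutions. The case $(q,k,d)=(5,2,1)$ shows that Theorem 1 becomes false if $k(d+1)<q-1$ is weakened to $k(d+1)\le q-1$. I do not claim that the bound is sharp for other parameters.

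**Theorem 2 fails for $k=2$.** Let $q=2^e$ with $e\ge3$ odd. Cubing permutes $\mathbb F_q$, so for each $\alpha$ the additive map $x\mapsto x^4+\alpha x$ has a kernel of size at most $2$. Hence $X^4$ agrees with any polynomial $\alpha X+\beta$ in at most two points. This classical example generates a deep hole of $C(\mathbb F_q^*,2)$, although $k(d+1)=6<q-1$.

**Scope.** The bounds on singular loci and the point counts in [CMP] are of independent interest. The argument here bypasses them and does not reprove them.

## References

[CMP] A. Cafure, G. Matera and M. Privitelli, *Singularities of symmetric hypersurfaces and an application to Reed–Solomon codes*, arXiv:1109.2265 (2011). Theorem numbers refer to the arXiv text.

[CH] B. Chen and J. Huang, *Deep holes of full-length Reed–Solomon codes*, arXiv:2610.29429 (2026).

[CM] Q. Cheng and E. Murray, *On deciding deep holes of Reed–Solomon codes*, TAMC 2007, Lecture Notes in Comput. Sci. 4484, 296–305.

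[Fg] W. Fang, *The Cheng–Murray conjecture on deep holes of full-length Reed–Solomon codes*, arXiv:2610.31531 (2026).

[Fn] X. Fan, *Deep holes of full-length Reed–Solomon codes: uniform bounds and exact classifications*, arXiv:2610.31460 (2026). Comparisons refer to the version with this title. I have not been able to consult the version entitled *Deep holes of Reed–Solomon and projective Reed–Solomon codes*.

[GL] Z. Gao and J. Li, *Improved error bounds for the distance distribution of Reed–Solomon codes*, arXiv:2205.02277 (2022).

[GMPP] N. Giménez, G. Matera, M. Pérez and M. Privitelli, *Smooth symmetric systems over a finite field and applications*, arXiv:2312.09477 (2023).

[K] K. Kaipa, *Deep holes and MDS extensions of Reed–Solomon codes*, IEEE Trans. Inform. Theory 63 (2017), 4940–4948.

[LW] Y. Li and D. Wan, *On error distance of Reed–Solomon codes*, Sci. China Ser. A 51 (2008), 1982–1988.

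[S] B. Segre, *Ovals in a finite projective plane*, Canad. J. Math. 7 (1955), 414–416.

[T] G. Turnwald, *A new criterion for permutation polynomials*, Finite Fields Appl. 1 (1995), 64–82.

[W] D. Wan, *A $p$-adic lifting lemma and its applications to permutation polynomials*, in Finite Fields, Coding Theory, and Advances in Communications and Computing, Dekker, 1993, 209–216.

[WH] R. Wu and S. Hong, *On deep holes of standard Reed–Solomon codes*, Sci. China Math. 55 (2012), 2447–2455.

[ZCL] J. Zhuang, Q. Cheng and J. Li, *On determining deep holes of generalized Reed–Solomon codes*, IEEE Trans. Inform. Theory 62 (2016), 199–207; arXiv:1309.3546.

[ZW] G. Zhu and D. Wan, *Computing error distance of Reed–Solomon codes*, TAMC 2012, Lecture Notes in Comput. Sci. 7287, 214–224.
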